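\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[The slice-Bennequin inequality characterizes the FDTC]{The slice-Bennequin inequality characterizes the fractional Dehn twist coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the fractional Dehn twist coefficient is the only homogeneous quasimorphism on the braid group $B_n$, $n \geq 3$, that equals $1$ on the full twist, vanishes on $B_{n-1}$, and is bounded by twice the slice genus of the closure plus a constant. This answers a question of Feller.
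The proof squeezes an arbitrary braid between two braids on which these conditions already determine the quasimorphism, and it applies more generally to quasimorphisms that restrict to a multiple of the writhe on $B_{n-1}$.
Using Levine--Tristram signatures, we also give a negative answer, for every $n \geq 3$, to a second question of Feller, which relates such genus bounds to the defect.
\end{abstract}

\maketitle

\section{Introduction}

The slice-Bennequin inequality~\cite{KM93, Rud93} says that if the closure $\widehat\beta$ of an $n$-braid $\beta$ is a knot, then the writhe of $\beta$ and the smooth slice genus of $\widehat\beta$ satisfy
\[
  |w(\beta)| \leq 2 g_4(\widehat\beta) + n - 1.
\]
The fractional Dehn twist coefficient $\omega\colon B_n \to \mathbb{R}$ is a homogeneous quasimorphism that measures how much a braid twists around the boundary of the disk~\cite{Mal05}. Hubbard et al.\ bounded $\omega$ by the slice genus for quasipositive braids and asked for a bound in general~\cite{HKK21}. Feller~\cite{Fel24} then proved that the inequality above holds with $\omega$ in place of $w$, using the description of $\omega$ in terms of the $\Upsilon$-invariant that he had found with Hubbard~\cite{FH19}. We show that this inequality singles out $\omega$.

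Throughout, $n \geq 3$, the full twist in $B_n$ is written $\Delta^2$, and $B_{n-1} \subset B_n$ is the subgroup generated by $\sigma_2, \dots, \sigma_{n-1}$. For $A > 0$, we say that $f\colon B_n \to \mathbb{R}$ \textit{has slope $A$} if there is a constant $C$ such that
\[
  |f(\beta)| \leq A\, g_4(\widehat\beta) + C \quad \text{whenever } \widehat\beta \text{ is a knot.}
\]
We do not require $A$ to be minimal. Thus $w$ and $\omega$ both have slope $2$.

\begin{question}[{\cite[Question 4]{Fel24}}]
  \label{q:characterization}
  Is $\omega$ the only homogeneous quasimorphism on $B_n$ that equals $1$ on $\Delta^2$, vanishes on $B_{n-1}$, and has slope $2$?
\end{question}

\begin{theorem}
  \label{thm:characterization}
  Let $f\colon B_n \to \mathbb{R}$ be a homogeneous quasimorphism that vanishes on $B_{n-1}$ and has slope $A$. Then
  \[
    A \geq 2\,|f(\Delta^2)|,
  \]
  and if equality holds, then $f = f(\Delta^2)\,\omega$. In particular, the answer to Question~\ref{q:characterization} is yes.
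\end{theorem}

When $f(\Delta^2) = 1$, Feller had shown that $A > \frac{2}{n-1}$~\cite[Corollary 6]{Fel24}. Our bound $A \geq 2$ is optimal, and uniqueness fails for every $A > 2$. Theorem~\ref{thm:characterization} is a special case of the following result, whose hypothesis on $B_{n-1}$ is automatic when $n = 3$.

\begin{theorem}
  \label{thm:parallelogram}
  For $c, d \in \mathbb{R}$, let $\mathcal{Q}_{c,d}$ be the set of homogeneous quasimorphisms $f\colon B_n \to \mathbb{R}$ of slope $2$ such that $f = c\,w$ on $B_{n-1}$ and $f(\Delta^2) = c\,w(\Delta^2) + d$. Then
  \[
    \mathcal{Q}_{c,d} \text{ is }
    \begin{cases}
      \text{empty} & \text{if } \max(|c|, |c+d|) > 1 \\
      \{ c\,w + d\,\omega \} & \text{if } \max(|c|, |c+d|) = 1 \\
      \text{uncountable} & \text{if } \max(|c|, |c+d|) < 1.
    \end{cases}
  \]
\end{theorem}

Our method comes from Eldridge's computation of the $\tau$-invariant of braided satellites~\cite{Eld26}, which builds on work of Livingston~\cite{Liv04} and of Feller, Lewark, and Lobb~\cite{FLL25}. Eldridge places an arbitrary braid on a cobordism between two cable patterns, along which $\tau$ grows as fast as the genus allows. The value of $\tau$ in the middle is then forced by formal properties. Cable patterns do not work for us, since $\omega$ grows too slowly between them. We use the braids on which the hypotheses of Question~\ref{q:characterization} prescribe the quasimorphism instead.

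A \textit{band} is a conjugate of $\sigma_1$, and a braid is \textit{quasipositive} if it is a product of bands. We write $\alpha \leq \beta$ if $\alpha^{-1}\beta$ is quasipositive. The number of bands is then $w(\beta) - w(\alpha)$.

\begin{definition}
  \label{def:squeezed}
  A braid is \textit{standard of level $k$} if it equals $\Delta^{2k}\alpha$ for some $\alpha \in B_{n-1}$. A braid $\beta$ is \textit{squeezed} between standard braids $\gamma^-$ and $\gamma^+$ of levels $k^-$ and $k^+$ if $\gamma^- \leq \beta \leq \gamma^+$. The \textit{slack} of the squeezing is
  \[
    \left( w(\gamma^+) - w(\gamma^-) \right) - (k^+ - k^-).
  \]
\end{definition}

So the slack is small when almost every band gains a full twist. This can always be arranged, however complicated the braid.

\begin{theorem}
  \label{thm:squeezing}
  Every braid in $B_n$ is squeezed between two standard braids with slack at most $2$.
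\end{theorem}

As a by-product, $\omega$ can be read off from four-dimensional data. For a link $L$, let $\chi_4(L)$ be the largest Euler characteristic of a smooth oriented surface in $B^4$ that has boundary $L$ and no closed components.

\begin{corollary}
  \label{cor:formula}
  For $\beta \in B_n$, let $m(\beta)$ be the maximum of $k + \chi_4\big(\widehat{\gamma\beta^{-1}}\big) - n$ over all integers $k$ and all standard braids $\gamma$ of level $k$. Then $|m(\beta) - \omega(\beta)| \leq 1$. In particular, $\omega(\beta) = \lim_{i \to \infty} m(\beta^i)/i$.
\end{corollary}

Feller proposed a different route to Question~\ref{q:characterization}. He proved that $\omega$ is the only homogeneous quasimorphism of defect at most $1$ that equals $1$ on $\Delta^2$ and vanishes on $B_{n-1}$~\cite[Theorem 1]{Fel24}. He also proved, with an improvement due to Ito, that a homogeneous quasimorphism of slope $A$ has defect at most $\frac{A}{2}(n-1)$~\cite[Proposition 5]{Fel24}. It would therefore have been enough to answer the following in the affirmative.

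\begin{question}[{\cite[Question 7]{Fel24}}]
  \label{q:defect}
  If a homogeneous quasimorphism on $B_n$ vanishes on $B_{n-1}$ and has slope $A$, is its defect at most $A/2$?
\end{question}

\begin{theorem}
  \label{thm:defect}
  For every $n \geq 3$, there is a homogeneous quasimorphism on $B_n$ that vanishes on $B_{n-1}$, has defect at least $2$, and has slope $A$ for some $A < 4$. For $n \geq 4$, one can take $A = 2 + \frac{4}{n-1}$. In particular, the answer to Question~\ref{q:defect} is no.
\end{theorem}

We do not settle Feller's third question, whether some quasimorphism on $B_n$ has no finite slope at all~\cite[Question 8]{Fel24}.

The final section supplies the examples that complete the proof of Theorem~\ref{thm:parallelogram}, along with an explicit squeezing.

\section{Squeezed braids}

Quasipositive braids are closed under products and conjugation. It follows that $\leq$ is transitive, and that
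\begin{equation}
  \label{eq:order}
  \alpha \leq \beta \text{ and } \alpha' \leq \beta'
  \quad \Longrightarrow \quad
  \alpha\alpha' \leq \beta\beta' \text{ and } \beta^{-1} \leq \alpha^{-1}.
\end{equation}
All the $\sigma_i$ are conjugate, so each of them is a band. The closure of a product of $\ell$ bands bounds a smooth oriented surface in $B^4$ built from $n$ disks and $\ell$ one-handles~\cite{Rud83}. This surface has Euler characteristic $n - \ell$ and no closed components.

\subsection{The fractional Dehn twist coefficient and its formal properties}

The \textit{defect} of a function $f\colon B_n \to \mathbb{R}$ is
\[
  D_f = \sup_{\alpha, \beta \in B_n} |f(\alpha\beta) - f(\alpha) - f(\beta)|.
\]
We call $f$ a \textit{quasimorphism} if $D_f$ is finite, and \textit{homogeneous} if $f(\beta^i) = i f(\beta)$ for all $\beta \in B_n$ and $i \in \mathbb{Z}$. A homogeneous quasimorphism is invariant under conjugation and additive on commuting elements, and it is zero if it is bounded. Every quasimorphism $f$ lies within $D_f$ of its \textit{homogenization} $\beta \mapsto \lim_{i \to \infty} f(\beta^i)/i$, which is a homogeneous quasimorphism.

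A braid is \textit{$\sigma_1$-positive} if it is represented by a word that contains $\sigma_1$ but not $\sigma_1^{-1}$. We use the following facts about $\omega$. The last one rests on Dehornoy's theorem that every braid outside $B_{n-1}$ is $\sigma_1$-positive or has a $\sigma_1$-positive inverse~\cite{Deh94}.

\begin{theorem}[{\cite{Mal05}; see also \cite[Section 1 and Remark 9]{Fel24}}]
  \label{thm:properties}
  The fractional Dehn twist coefficient has the following properties.
  \begin{enumerate}
    \item It is a homogeneous quasimorphism of defect at most $1$.
    \item It vanishes on $B_{n-1}$, and $\omega(\Delta^2) = 1$.
    \item If $\omega(\beta) > 0$, then $\beta$ is $\sigma_1$-positive.
  \end{enumerate}
\end{theorem}

Since $\Delta^2$ is central, a standard braid of level $k$ has $\omega = k$. In particular, the level is well defined.

\subsection{Quasimorphisms and squeezed braids}

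A genus bound limits how much a quasimorphism can change when bands are added.

\begin{lemma}
  \label{lemma:bands}
  Let $f$ be a homogeneous quasimorphism of slope $2$. If $\alpha \leq \beta$, then
  \[
    |f(\beta) - f(\alpha)| \leq w(\beta) - w(\alpha).
  \]
\end{lemma}

\begin{proof}
Let $\ell = w(\beta) - w(\alpha)$ and $i \geq 1$. By~\eqref{eq:order}, the braid $\alpha^{-i}\beta^i$ is a product of $i\ell$ bands. If the closure of a braid is disconnected, then multiplying the braid by a suitable generator merges two components. So there is a positive word $\eta_i$ of length at most $n-1$ such that $\alpha^{-i}\beta^i\eta_i$ closes to a knot. This braid is a product of at most $i\ell + n - 1$ bands, so its closure has $2g_4 \leq i\ell$. Hence
\[
  i\,|f(\beta) - f(\alpha)|
  \leq |f(\alpha^{-i}\beta^i\eta_i)| + |f(\eta_i)| + 2D_f
  \leq i\ell + C + |f(\eta_i)| + 2D_f.
\]
There are only finitely many possibilities for $\eta_i$. Divide by $i$ and let $i \to \infty$.
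\end{proof}

The next lemma plays the role that the squeezing lemma for $\tau$ plays in~\cite{Eld26, FLL25}.

\begin{lemma}
  \label{lemma:squeezing}
  Let $f \in \mathcal{Q}_{c,d}$ and put $g = f - c\,w$. Suppose $\beta$ is squeezed between standard braids $\gamma^\pm$ of levels $k^\pm$, and write $\ell^- = w(\beta) - w(\gamma^-)$ and $\ell^+ = w(\gamma^+) - w(\beta)$. Then
  \begin{align}
    d k^+ - (1-c)\,\ell^+ &\leq g(\beta) \leq d k^- + (1-c)\,\ell^-, \label{eq:squeeze-1} \\
    d k^- - (1+c)\,\ell^- &\leq g(\beta) \leq d k^+ + (1+c)\,\ell^+. \label{eq:squeeze-2}
  \end{align}
\end{lemma}

\begin{proof}
The homogeneous quasimorphism $g$ vanishes on $B_{n-1}$ and takes the value $d$ on the central element $\Delta^2$. So $g(\gamma^\pm) = d k^\pm$. Lemma~\ref{lemma:bands} gives
\begin{align*}
  -(1+c)\,\ell^- &\leq g(\beta) - g(\gamma^-) \leq (1-c)\,\ell^-, \\
  -(1+c)\,\ell^+ &\leq g(\gamma^+) - g(\beta) \leq (1-c)\,\ell^+,
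\end{align*}
and these four inequalities are the ones claimed.
\end{proof}

When $c + d = 1$, the two bounds in~\eqref{eq:squeeze-1} differ by $d$ times the slack. It remains to find squeezings whose slack is bounded.

\section{Dehornoy-positive braids}

\subsection{Squeezing an arbitrary braid}

There are two ways to remove a letter $\sigma_1$ from a braid word at the cost of one band. The first is to delete it. The second is to complete it to a full twist, as follows. Let $T \in B_{n-1}$ be the full twist on the last $n-1$ strands, and let
\[
  J = (\sigma_2 \sigma_3 \cdots \sigma_{n-1})(\sigma_{n-1} \cdots \sigma_3 \sigma_2) \in B_{n-1}.
\]
In the braid $\sigma_1 J \sigma_1$, the first strand travels once around all the others, and we have the classical relation $\sigma_1 J \sigma_1 = \Delta^2 T^{-1}$. Setting $\rho = T^{-1}J^{-1} \in B_{n-1}$, we can rewrite it as
\[
  \sigma_1 \cdot (J \sigma_1 J^{-1}) = \Delta^2 \rho.
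\]
Therefore
\begin{equation}
  \label{eq:one-letter}
  1 \leq \sigma_1 \leq \Delta^2\rho,
\end{equation}
and each of the two steps consists of a single band.

\begin{lemma}
  \label{lemma:positive}
  Suppose $\beta$ is represented by a word with $r$ letters $\sigma_1$ and no letter $\sigma_1^{-1}$. Then there are $\alpha, \alpha' \in B_{n-1}$ such that
  \[
    \alpha \leq \beta \leq \Delta^{2r}\alpha',
  \]
  and each of the two steps consists of $r$ bands.
\end{lemma}

\begin{proof}
Write $\beta = \alpha_0 \sigma_1 \alpha_1 \cdots \sigma_1 \alpha_r$ with $\alpha_i \in B_{n-1}$, and apply~\eqref{eq:one-letter} to each $\sigma_1$. By~\eqref{eq:order} and the centrality of $\Delta^2$, we can take $\alpha = \alpha_0 \alpha_1 \cdots \alpha_r$ and $\alpha' = \alpha_0 \rho \alpha_1 \cdots \rho \alpha_r$.
\end{proof}

\begin{remark}
Deleting the letters $\sigma_1$ is how Feller and Hubbard bound the homogenization of $\Upsilon$ on $\sigma_1$-positive braids~\cite[Section 4]{FH19}. The second inequality in Lemma~\ref{lemma:positive} is the one that we need for Question~\ref{q:characterization}. Its closest precedent is the proof of~\cite[Theorem 1]{Fel24}, where a $\sigma_1$-positive word is rewritten as a product of full twists and conjugates of elements of $B_{n-1}$. Passing from $\sigma_1$-positive braids to all braids by adding full twists, as we do next, follows~\cite{Mal05, FH19}.
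\end{remark}

\begin{proposition}
  \label{prop:two-squeezings}
  Let $\beta \in B_n$, and let $j, j'$ be integers with $j < \omega(\beta) < j'$. There are integers $r, r' \geq 0$ such that, in the notation of Lemma~\ref{lemma:squeezing}, $\beta$ has
  \begin{enumerate}
    \item a squeezing with $k^- = j' - r'$, $\ell^- = r'$, $k^+ = j + r$, and $\ell^+ = r$; and
    \item a squeezing with $k^- = j$, $\ell^- = r$, $k^+ = j'$, and $\ell^+ = r'$.
  \end{enumerate}
\end{proposition}

\begin{proof}
The braids $\Delta^{-2j}\beta$ and $\Delta^{2j'}\beta^{-1}$ both have $\omega > 0$, so they are $\sigma_1$-positive by Theorem~\ref{thm:properties}. Choose $\sigma_1$-positive words for them, containing $r$ and $r'$ letters $\sigma_1$ respectively.

Apply Lemma~\ref{lemma:positive} to the first braid and multiply by $\Delta^{2j}$. This gives $\alpha_1, \alpha_2 \in B_{n-1}$ with
\[
  \Delta^{2j}\alpha_1 \leq \beta \leq \Delta^{2(j+r)}\alpha_2,
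\]
where each step consists of $r$ bands. Apply the lemma to the second braid, invert using~\eqref{eq:order}, and multiply by $\Delta^{2j'}$. This gives $\alpha_3, \alpha_4 \in B_{n-1}$ with
\[
  \Delta^{2(j'-r')}\alpha_3 \leq \beta \leq \Delta^{2j'}\alpha_4,
\]
where each step consists of $r'$ bands. The first squeezing uses $\alpha_3$ and $\alpha_2$, and the second uses $\alpha_1$ and $\alpha_4$.
\end{proof}

From now on we take $j = \lceil \omega(\beta) \rceil - 1$ and $j' = \lfloor \omega(\beta) \rfloor + 1$. Both are within $1$ of $\omega(\beta)$.

\begin{proof}[Proof of Theorem~\ref{thm:squeezing}]
The first squeezing in Proposition~\ref{prop:two-squeezings} has slack
\[
  (r + r') - (j + r - j' + r') = j' - j \leq 2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Feller's inequality holds for links in the form $|\omega(\delta)| \leq n - \chi_4(\widehat\delta)$ for all $\delta \in B_n$~\cite[Theorem 3]{Fel24}. If $\gamma$ is standard of level $k$, then $\omega(\gamma\beta^{-1}) \geq k - \omega(\beta) - 1$, because $\omega$ has defect at most $1$. Hence
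\[
  k + \chi_4\big(\widehat{\gamma\beta^{-1}}\big) - n \leq \omega(\beta) + 1.
\]
So the maximum $m(\beta)$ exists and is at most $\omega(\beta) + 1$.

Now let $\gamma$ be the upper end of the first squeezing in Proposition~\ref{prop:two-squeezings}. It has level $j + r$, and $\gamma\beta^{-1}$ is a product of $r$ bands, so its closure has $\chi_4 \geq n - r$. Thus $m(\beta) \geq j \geq \omega(\beta) - 1$. The formula for $\omega(\beta)$ follows from homogeneity.
\end{proof}

\subsection{Characterizing the fractional Dehn twist coefficient}

We can now prove the rigidity statements in Theorem~\ref{thm:parallelogram}.

\begin{proposition}
  \label{prop:rigidity}
  If $f \in \mathcal{Q}_{c,d}$, then $|c| \leq 1$ and $|c + d| \leq 1$. If either inequality is an equality, then $f = c\,w + d\,\omega$.
\end{proposition}

\begin{proof}
Since $\sigma_1$ is conjugate to $\sigma_2 \in B_{n-1}$, we have $f(\sigma_1) = c$. The braid $\Delta^2\rho$ is standard of level $1$ and has writhe $2$, so $f(\Delta^2\rho) = 2c + d$. Applying Lemma~\ref{lemma:bands} to the two steps of~\eqref{eq:one-letter} gives $|c| \leq 1$ and $|c + d| \leq 1$.

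Suppose that one of these is an equality. After replacing $f$ with $-f$ if necessary, we may assume that $c + d = 1$ or $c = -1$. Let $g = f - c\,w$ and $\beta \in B_n$. If $c + d = 1$, apply~\eqref{eq:squeeze-1} to the first squeezing in Proposition~\ref{prop:two-squeezings}. Since $1 - c = d$, we get
\[
  d(j + r) - dr \leq g(\beta) \leq d(j' - r') + dr'.
\]
If $c = -1$, apply~\eqref{eq:squeeze-2} to the second squeezing. In both cases, the result is
\[
  dj \leq g(\beta) \leq dj'.
\]
Hence $|g(\beta) - d\,\omega(\beta)| \leq |d|$ for every $\beta$. A bounded homogeneous quasimorphism is zero, so $g = d\,\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
The quasimorphism $\frac{2}{A}f$ lies in $\mathcal{Q}_{0,d}$, where $d = \frac{2}{A}f(\Delta^2)$. By Proposition~\ref{prop:rigidity}, we have $|d| \leq 1$, and if $|d| = 1$, then $\frac{2}{A}f = d\,\omega$.
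\end{proof}

\begin{remark}
The slope hypothesis entered only through Lemma~\ref{lemma:bands}, so it is enough to assume it for quasipositive braids. The conclusion of that lemma also holds if $f$ vanishes on $B_{n-1}$ and has defect at most $1$, since then $f$ vanishes on every band. So the same argument reproves~\cite[Theorem 1]{Fel24}.
\end{remark}

\section{Defect bounds}

\subsection{Signature quasimorphisms}

Let $V$ be the Seifert matrix of a connected Seifert surface for a link $L$, with the convention that the positive Hopf band has matrix $(-1)$. For $0 < \theta < 1$ and $\zeta = e^{2\pi i\theta}$, the Levine--Tristram signature of $L$ at $\zeta$ is the signature of the Hermitian matrix
\[
  H_\theta = (1 - \zeta)V + (1 - \bar\zeta)V^{\top}.
\]
It is a piecewise constant function of $\theta$, and we write $\sign_\theta(L)$ for its limit from the left at $\theta$. If $V$ has size $b$ and $\nabla_L$ is the Conway polynomial, then
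\begin{equation}
  \label{eq:determinant}
  \det H_\theta = (2i\sin\pi\theta)^b\, \nabla_L(2i\sin\pi\theta).
\end{equation}
Near any $\theta$ where this is nonzero, $\sign_\theta(L)$ is constant and equals the signature of $H_\theta$.

The Levine--Tristram signature is additive under split union, and an oriented band move changes it by at most $1$. The closure of $\alpha\beta$ is obtained from the split union of $\widehat\alpha$ and $\widehat\beta$ by $n$ band moves. So $\beta \mapsto \sign_\theta(\widehat\beta)$ is a quasimorphism on $B_n$ of defect at most $n$. Let $s_\theta$ be its homogenization, so that
\begin{equation}
  \label{eq:close}
  |s_\theta(\beta) - \sign_\theta(\widehat\beta)| \leq n.
\end{equation}
These quasimorphisms were studied by Gambaudo and Ghys, who proved the following.

\begin{theorem}[{\cite{GG05}; see also~\cite{FK17}}]
  \label{thm:small-theta}
  For rational $\theta$ with $0 < \theta < 1/m$, the homogenization on $B_m$ of the Levine--Tristram signature at $e^{2\pi i\theta}$ is $-2\theta\,w$.
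\end{theorem}

Define $h_\theta = s_\theta + 2\theta\,w$. It is a homogeneous quasimorphism with the same defect as $s_\theta$.

\begin{lemma}
  \label{lemma:h}
  For $0 < \theta \leq \frac{1}{n-1}$, the quasimorphism $h_\theta$ vanishes on $B_{n-1}$ and has slope $2 + 4\theta$.
\end{lemma}

\begin{proof}
Let $\alpha \in B_{n-1}$. Its closure as an $n$-braid is its closure as an $(n-1)$-braid together with a split unknot. By Theorem~\ref{thm:small-theta}, for rational $\theta' < \theta$, the signature of $\widehat\alpha$ at $e^{2\pi i\theta'}$ is within $n - 1$ of $-2\theta' w(\alpha)$. Letting $\theta'$ increase to $\theta$ gives
\[
  |\sign_\theta(\widehat\alpha) + 2\theta\,w(\alpha)| \leq n - 1.
\]
So $h_\theta$ is bounded on $B_{n-1}$, and hence zero there.

For a knot $K$, the absolute value of the signature at a root of unity of prime power order is at most $2g_4(K)$~\cite{Tri69}. These roots of unity are dense in the circle, so $|\sign_\theta(K)| \leq 2g_4(K)$. With~\eqref{eq:close}, this shows that $s_\theta$ has slope $2$. So does $w$, and the lemma follows.
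\end{proof}

\subsection{Twisting all but one strand}

We now set $\theta_0 = \frac{1}{n-1}$ and evaluate $s_{\theta_0}$ on the braids $\sigma_1 T^N$, where $T$ is again the full twist in $B_{n-1}$.

Recall the reduced Burau representation $\psi$ of $B_n$ on the free $\mathbb{Z}[t^{\pm 1}]$-module with basis $e_1, \dots, e_{n-1}$. On $v = \sum v_k e_k$, with $v_0 = v_n = 0$, it is given by
\[
  \psi(\sigma_k)v = v + \left( t v_{k-1} - (1+t)v_k + v_{k+1} \right) e_k.
\]
We use two standard facts; see, for example, \cite[Chapter 3]{KT08}. First, $\psi(\Delta^2)$ is the scalar $t^n$. Second,
\begin{equation}
  \label{eq:burau}
  \nabla_{\widehat\beta}(t^{1/2} - t^{-1/2})
  = (-t^{-1/2})^{w(\beta) - n + 1}\, \frac{1 - t}{1 - t^n}\, \det\left( I - \psi(\beta) \right).
\end{equation}

\begin{lemma}
  \label{lemma:plane}
  At $t = \zeta = e^{2\pi i\theta_0}$, there is a plane $\Pi \subset \mathbb{C}^{n-1}$ that is preserved by $\psi(\sigma_1)$ and $\psi(T)$. Both act trivially on $\mathbb{C}^{n-1}/\Pi$, and in a suitable basis of $\Pi$ they act by
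  \[
    S = \begin{pmatrix} -\zeta & \zeta - 1 \\ 0 & 1 \end{pmatrix}
    \quad \text{and} \quad
    R = \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix}.
  \]
\end{lemma}

\begin{proof}
We first work over $\mathbb{Z}[t^{\pm 1}]$. On the span $W$ of $e_2, \dots, e_{n-1}$, the subgroup $B_{n-1}$ acts by its own reduced Burau representation. So $T$ acts on $W$ by the scalar $t^{n-1}$. Put
\[
  \nu = \sum_{k=2}^{n-1} (t^{k-1} - t^{n-1})\, e_k \in W.
\]
The vector $(1 - t^{n-1})e_1 + \nu$ has $k$th coordinate $t^{k-1} - t^{n-1}$ for every $k \geq 1$, and the formula for $\psi$ shows that it is fixed by $\sigma_2, \dots, \sigma_{n-1}$. It is therefore fixed by $T$, that is,
\[
  (1 - t^{n-1})\,\psi(T)e_1 + t^{n-1}\nu = (1 - t^{n-1})e_1 + \nu.
\]
Hence $\psi(T)e_1 = e_1 + \nu$.

Now set $t = \zeta$, so that $t^{n-1} = 1$. Then $\psi(T)$ is the identity on $W$, and $\nu_2 = \zeta - 1 \neq 0$. The images of $\psi(\sigma_1) - I$ and $\psi(T) - I$ are spanned by $e_1$ and $\nu$ respectively. Also, $\psi(\sigma_1)e_1 = -\zeta e_1$ and $\psi(\sigma_1)\nu = \nu + (\zeta - 1)e_1$. So we may take $\Pi$ to be the plane with basis $e_1, \nu$.
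\end{proof}

Write $\xi = e^{\pi i\theta_0}$ and $a = \sin\pi\theta_0$, so that $\zeta - 1 = 2ia\xi$ and $-\zeta = (i\xi)^2$. For an integer $N$, the matrix $R^N S$ has determinant $-\zeta$, trace $(N-1)(\zeta - 1)$, and upper right entry $\zeta - 1$. Therefore
\begin{equation}
  \label{eq:Y}
  R^N S = i\xi\, Y, \quad \text{where} \quad \det Y = 1, \quad \tr Y = 2a(N-1), \quad Y_{12} = 2a.
\end{equation}
Call $N$ \textit{large} if $a\,|N - 1| > 1$. In that case $N \neq 0$, and $Y$ has real eigenvalues $\lambda$ and $\lambda^{-1}$, where $|\lambda| > 1$ and $\lambda$ has the same sign as $N$.

\begin{proposition}
  \label{prop:signature}
  If $N$ is large, then
  \[
    s_{\theta_0}(\sigma_1 T^N) = N s_{\theta_0}(T) + \sgn(N).
  \]
\end{proposition}

\begin{proof}
For $k \geq 0$, consider the braid
\[
  \beta_k = \Delta^2 (T^N \sigma_1)^k T^{-Nk}.
\]
Since $R^{-Nk}$ differs from the identity only in its lower left entry $-Nk$, the Cayley--Hamilton theorem and~\eqref{eq:Y} give
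\[
  y_k := \tr(Y^k R^{-Nk}) = \lambda^k + \lambda^{-k} - 2aNk\, \frac{\lambda^k - \lambda^{-k}}{\lambda - \lambda^{-1}}.
\]
Thus $|y_k| \to \infty$ and $y_{k+1}/y_k \to \lambda$. At $t = \zeta$, the full twist acts by $\zeta^n = \zeta$, so Lemma~\ref{lemma:plane} gives
\[
  \det\left( I - \psi(\beta_k) \right) = (1 - \zeta)^{n-3} \left( 1 - \zeta (i\xi)^k y_k + \zeta^2 (-\zeta)^k \right).
\]
This is nonzero for all sufficiently large $k$, and the ratio of consecutive values tends to $i\xi\lambda$. The writhe of $\beta_{k+1}$ exceeds that of $\beta_k$ by one. So~\eqref{eq:burau}, evaluated at $t^{1/2} = \xi$, shows that
\[
  \frac{\nabla_{\widehat\beta_{k+1}}(2ia)}{\nabla_{\widehat\beta_k}(2ia)} \longrightarrow (-\xi^{-1})(i\xi\lambda) = -i\lambda.
\]

Represent $\beta_k$ by the word $\Delta^2 (T^N\sigma_1)^k\, T^N\, T^{-N(k+1)}$. Inserting one letter $\sigma_1$ before the last factor gives a word for $\beta_{k+1}$. Seifert's algorithm produces connected surfaces from these two words, and the second is the first with one band attached. So the corresponding Hermitian matrices $H$ and $H'$ at $\theta_0$ can be chosen so that $H'$ is $H$ with one row and one column added. For sufficiently large $k$ both are nonsingular, and then the signature of $H'$ is the signature of $H$ plus the sign of $\det H'/\det H$. By~\eqref{eq:determinant}, this ratio tends to $(2ia)(-i\lambda) = 2a\lambda$, which has the same sign as $N$. It follows that
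\[
  \sign_{\theta_0}(\widehat\beta_k) = k \sgn(N) + O(1)
\]
as $k \to \infty$. On the other hand, by~\eqref{eq:close} and the quasimorphism property,
\[
  \sign_{\theta_0}(\widehat\beta_k) = k\, s_{\theta_0}(T^N\sigma_1) - Nk\, s_{\theta_0}(T) + O(1).
\]
Comparing the two expressions proves the proposition, since $T^N\sigma_1$ is conjugate to $\sigma_1 T^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Choose $N > 0$ such that $N$, $-N$, and $-3N$ are all large, and let
\[
  x = \sigma_1 T^N, \qquad y = T^{-2N} \sigma_1 T^{-N}.
\]
Then $y$ is conjugate to $\sigma_1 T^{-3N}$, and $xy = (\sigma_1 T^{-N})^2$. In the following sum the multiples of $s_{\theta_0}(T)$ from Proposition~\ref{prop:signature} cancel, leaving
\begin{equation}
  \label{eq:defect}
  s_{\theta_0}(x) + s_{\theta_0}(y) - s_{\theta_0}(xy) = 1 - 1 + 2 = 2.
\end{equation}
So $h_{\theta_0}$ has defect at least $2$. By Lemma~\ref{lemma:h}, it vanishes on $B_{n-1}$ and has slope $2 + \frac{4}{n-1}$, which is less than $4$ when $n \geq 4$.

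Now let $n = 3$, so that $\theta_0 = \frac{1}{2}$ and $\Pi = \mathbb{C}^2$. Let $\gamma$ be one of $x$, $y$, and $xy$. By~\eqref{eq:Y}, at $t = -1$ the matrix $\psi(\gamma)$ has no eigenvalue on the unit circle. By continuity, there is a $\theta_1$ with $\frac{1}{3} < \theta_1 < \frac{1}{2}$ such that this remains true, for all three choices of $\gamma$, at $t = e^{2\pi i\theta}$ for every $\theta \in [\theta_1, \frac{1}{2}]$. For such $\theta$ and every $k \geq 1$, we have $\det(I - \psi(\gamma^k)) \neq 0$. By~\eqref{eq:burau} and~\eqref{eq:determinant}, the signature of the closure of $\gamma^k$ is then constant on $[\theta_1, \frac{1}{2}]$. Hence $s_{\theta_1}(\gamma) = s_{1/2}(\gamma)$, and~\eqref{eq:defect} holds with $\theta_1$ in place of $\theta_0$. So $h_{\theta_1}$ has defect at least $2$. By Lemma~\ref{lemma:h}, it vanishes on $B_2$ and has slope $2 + 4\theta_1 < 4$.
\end{proof}

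\section{Examples and non-examples}

The region $\max(|c|, |c+d|) \leq 1$ is a parallelogram with vertices $\pm(1, 0)$ and $\pm(1, -2)$. Its vertices are realized by known invariants.

\begin{example}
\label{ex:vertices}
By the slice-Bennequin inequality, $w \in \mathcal{Q}_{1,0}$. For the other pair of vertices, let $t = \frac{2}{n-1}$. The invariant $\Upsilon$ satisfies $|\Upsilon_K(t)| \leq t\, g_4(K)$~\cite{OSS17}. Evaluating $\Upsilon(t)$ on braid closures, after adding at most $n - 1$ crossings to get a knot, defines a quasimorphism on $B_n$~\cite{Bra11, FH19}. By~\cite[Theorem 1.3]{FH19}, its homogenization is
\[
  -\frac{t}{2}\, w + n \left( t - \frac{2}{n} \right) \omega = -\frac{t}{2}\, (w - 2\omega).
\]
So $w - 2\omega$ has slope $2$ and lies in $\mathcal{Q}_{1,-2}$. Taking convex combinations, we find that $c\,w + d\,\omega \in \mathcal{Q}_{c,d}$ for every $(c, d)$ in the parallelogram. The midpoint $(0, 1)$ of an edge gives Feller's inequality for $\omega$.
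\end{example}

\begin{example}
\label{ex:interior}
Let $h$ be a quasimorphism as in Theorem~\ref{thm:defect}, and put
\[
  u = h - h(\Delta^2)\,\omega.
\]
This homogeneous quasimorphism vanishes on $B_{n-1}$ and on $\Delta^2$, and it has finite slope. By Theorem~\ref{thm:characterization}, $|h(\Delta^2)| < 2$. So $h(\Delta^2)\,\omega$ has defect less than $2$, while $h$ has defect at least $2$. Therefore $u \neq 0$.

Given $A > 2$ and a sufficiently small $\epsilon \neq 0$, the quasimorphism $\omega + \epsilon u$ has slope $A$, vanishes on $B_{n-1}$, and equals $1$ on $\Delta^2$, but it is not $\omega$. Thus the slope $2$ in Question~\ref{q:characterization} cannot be increased.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:parallelogram}]
Let $\mu = \max(|c|, |c+d|)$. The cases $\mu > 1$ and $\mu = 1$ follow from Proposition~\ref{prop:rigidity} and Example~\ref{ex:vertices}. If $\mu < 1$, choose $\mu'$ with $\mu < \mu' < 1$. Then $(c/\mu', d/\mu')$ lies in the parallelogram, so $c\,w + d\,\omega$ has slope $2\mu'$. With $u$ as in Example~\ref{ex:interior}, we conclude that $c\,w + d\,\omega + \epsilon u \in \mathcal{Q}_{c,d}$ for all sufficiently small $\epsilon$.
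\end{proof}

We end with two illustrations on three strands, where~\eqref{eq:one-letter} reads $1 \leq \sigma_1 \leq \Delta^2\sigma_2^{-4}$.

\begin{example}
The braid $\sigma_1\sigma_2^{-1}$ satisfies $\sigma_1\sigma_2^{-1} \leq \Delta^2\sigma_2^{-5}$. Inverting this relation and conjugating by the half twist gives $\Delta^{-2}\sigma_1^5 \leq \sigma_1\sigma_2^{-1}$. So for every $k \geq 1$,
\[
  \Delta^{-2k}\sigma_1^{5k} \leq (\sigma_1\sigma_2^{-1})^k \leq \Delta^{2k}\sigma_2^{-5k}.
\]
The ends are conjugate to standard braids of levels $-k$ and $k$, and they are $2k$ bands apart. Up to this conjugation, the Turk's head braids are therefore squeezed with no slack.
\end{example}

\begin{example}
For $n = 3$, the quasimorphism $h_{1/2} = s_{1/2} + w$ has slope $4$ by Lemma~\ref{lemma:h}. The torus knot $T_{3, 6k+1}$ has signature $-8k$, so $s_{1/2}(\Delta^2) = -4$ and $h_{1/2}(\Delta^2) = 2$. This is the equality case of Theorem~\ref{thm:characterization}, and we obtain $s_{1/2} = 2\omega - w$ on $B_3$. This is a form of the known formula for the homogenized signature of $3$-braids~\cite{GG05}. It also explains why we had to move away from $\theta = \frac{1}{2}$ in the proof of Theorem~\ref{thm:defect}.
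\end{example}

\end{document}
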